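\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\vopt}{v_{\mathrm{opt}}}
\newcommand{\vmet}{v_{\mathrm{Met}}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Metropolis versus greedy search]{The Metropolis algorithm on a disordered tree is quadratically slower than greedy search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Put i.i.d.\ bounded weights on the edges of a regular tree, and let $S(v)$ be the total weight between the root and $v$. Aldous proposed to rank optimization algorithms by the speed at which they increase $S$, in the near-critical regime where the maximum of $S$ at depth $n$ grows with a small positive slope. The best speed $\vopt$ is attained by greedy search. Maillard and Zeitouni proved that the Metropolis algorithm has positive speed at some temperature. For their class of weights, which contains Aldous's $\pm1$ model, we determine the best Metropolis speed up to a constant factor: it is of order $\vopt^2/|\log\vopt|$. We also locate the optimal temperature. Finally, we show for general bounded weights that a small penalty on the depth removes the quadratic loss.
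\end{abstract}

\maketitle

\section{Introduction}

A branching random walk assigns to each vertex $v$ of a tree the sum $S(v)$ of i.i.d.\ weights along the path from the root to $v$. Aldous \cite{Ald92,Ald98} used it as a test case for general-purpose optimization methods. Each algorithm receives a score, its \emph{speed}, which is the increase of $S$ per step in the long run. A positive speed is possible exactly when the maximum of $S$ at depth $n$ has positive slope in $n$. As this slope tends to zero the problem becomes hard, because every improving path must cross deep valleys.

The Metropolis algorithm is the standard device for crossing valleys, and the aim of \cite{Ald98} was to compare it with greedy search near this critical point. Greedy search was analyzed there rigorously, and the Metropolis algorithm mostly by heuristics and simulation. Even the positivity of the Metropolis speed at some temperature stayed open until Maillard and Zeitouni \cite{MZ} deduced it from an Einstein relation. Their theorem does not estimate the speed, so the comparison itself remained open.

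We carry out this comparison, up to constant factors. At its best temperature, the Metropolis algorithm has a speed equal to the \emph{square} of the greedy speed, divided by a logarithm. The proof identifies the cause of the loss, and shows that it can be avoided by a very small change of the target measure.

\subsection{The model and the main results}

Fix $d\ge3$ and put $b=d-1$. We work on the $d$-regular tree with root $\rho$, so every vertex other than $\rho$ has $b$ children. The level of $v$ is $|v|$. The edges carry independent copies of a random variable $X$, and $S(v)$ is the sum of the weights between $\rho$ and $v$. Let
\[
\Lambda(t)=\log\big(b\,\E[e^{tX}]\big).
\]
We fix a constant $g\ge1$ and always assume the following.
\begin{itemize}
\item[(XB)] $|X|\le g$, the function $\Lambda$ attains its minimum at a point $\theta\in[1/g,g]$, and $\Lambda''(\theta)\ge1/g$.
\item[(XM)] $\delta:=\Lambda(\theta)>0$.
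\end{itemize}
Condition (XM) says that $\max_{|v|=n}S(v)/n$ has a positive limit \cite{Big}. The near-critical regime is $\delta\to0$, and (XB) keeps the law of $X$ from degenerating in this limit. The symmetry assumption of \cite{MZ} will be used only where we say so.
\begin{itemize}
\item[(XR)] For some $\beta_0>0$, $\E[e^{\beta_0X}f(X)]=\E[f(-X)]$ for all bounded measurable $f$.
\end{itemize}
Under (XR), $\Lambda$ is symmetric about $\beta_0/2$, and hence $\beta_0=2\theta$. Our results are expressed through the length
\[
L=\pi\sqrt{\frac{\Lambda''(\theta)}{2\delta}},
\]
which is roughly the width of the narrowest strip in which the branching random walk can survive.

The letters $c,K$ denote positive constants whose values may change. They depend only on $d$, on $g$, on the function $h$ below, and on parameters explicitly fixed in a statement. In particular, they are uniform in the law of $X$. We write $f\asymp f'$ if $f$ lies between $cf'$ and $Kf'$, and ``for small $\delta$'' means for $\delta\le c$.

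A \emph{search} starts with only the root reached. At each step it queries the weight of a new edge from a reached vertex to a child, which then becomes reached. The choice may depend on earlier answers and on independent randomness. If $S^*_t$ is the largest value of $S$ reached in $t$ steps, the speed of the search is $\limsup_t\EE[S_t^*]/t$. Let $\vopt$ be the supremum of all these speeds. It is attained by \emph{greedy search}, which always queries from a highest reached vertex that still has an unqueried edge. For small $\delta$,
\begin{equation}\label{eq:opt}
\vopt\asymp e^{-\theta L}.
\end{equation}
These facts go back to Aldous in the $\pm1$ model; we prove them in our setting in Proposition~\ref{prop:greedy}.

Fix a nondecreasing function $h:(0,\infty)\to(0,1]$ with $h(x)=xh(1/x)$, such as $\min(1,x)$ or $x/(1+x)$. The \emph{Metropolis algorithm} at inverse temperature $\beta>0$ is the Markov chain $(V_t)$ started at $\rho$ which, from $v$, proposes a uniform neighbor $w$ and accepts it with probability $h(e^{\beta(S(w)-S(v))})$. Our $\beta$ is called $\beta_0+\beta$ in \cite{MZ}. We write $\P$ for the law of the weights, $P$ for the law of the algorithm given the weights, and $\PP$ for the joint law. The limits
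\begin{equation}\label{eq:speeds}
v_\beta=\lim_{t\to\infty}\frac{S(V_t)}t,\qquad \ell_\beta=\lim_{t\to\infty}\frac{|V_t|}t
\end{equation}
exist almost surely and are deterministic (Proposition~\ref{prop:ray}). Put $\vmet=\sup_{\beta>0}v_\beta$. Here is our main result.

\begin{theorem}\label{th:main}
Assume \textup{(XR)}, and fix $\eta,B>0$. The following holds for small $\delta$.
\begin{enumerate}
\item Uniformly in $\beta\in[\theta+\eta,B]$,
\[
v_\beta\asymp(\beta-\beta_0)\,e^{-\beta L}.
\]
\item The best speed over all temperatures satisfies
\[
\vmet\asymp\frac{e^{-2\theta L}}{L}\asymp\frac{\vopt^2}{|\log\vopt|}.
\]
Every $\beta>0$ with $v_\beta\ge\vmet/2$ satisfies $\beta-\beta_0\asymp1/L$.
\end{enumerate}
\end{theorem}

In Aldous's model, $d=3$ and $\P(X=1)=p=1-\P(X=-1)$. The critical point is $p_c=(2-\sqrt3)/4$. We have $\theta=\frac12\log\frac{1-p}p$, $\Lambda''(\theta)=1$ and $\delta=\log(4\sqrt{p(1-p)})$. Thus, as $p\downarrow p_c$,
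\[
\vopt\asymp\exp\Big(-\frac{c_*}{\sqrt{p-p_c}}\Big),\qquad
\vmet\asymp\sqrt{p-p_c}\,\exp\Big(-\frac{2c_*}{\sqrt{p-p_c}}\Big),
\]
where $c_*=\pi\log(2+\sqrt3)/(8\sqrt3)^{1/2}\approx1.11$.

The Einstein relation of \cite{MZ} identifies the derivative of $v_\beta$ at $\beta_0$ with $\sigma^2/2$, where $\sigma^2$ is the asymptotic variance of $S(V_t)$ at $\beta_0$. Under the hypotheses of that paper, Theorem~\ref{th:main} therefore also gives $\sigma^2\asymp\vopt^2$.

Our second result does not need (XR). The Metropolis algorithm with \emph{depth penalty} $\kappa$ uses $S(v)-\kappa|v|$ in place of $S(v)$ in the acceptance rule. We still measure its speed by the original objective, $v_{\beta,\kappa}=\lim_t S(V_t)/t$.

\begin{theorem}\label{th:penalty}
Fix $\eta,B>0$. There is a constant $A$ such that the following holds for small $\delta$, uniformly in $\beta\in[\theta+\eta,B]$.
\begin{enumerate}
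\item $\ell_\beta\asymp L^3e^{-\beta L}$ and $|v_\beta|\le Ke^{-\beta L}$.
\item For $\kappa=AL^{-3}$, we have $v_{\beta,\kappa}\asymp e^{-\beta L}$.
\end{enumerate}
In particular, for each fixed $\ep>0$, the penalized algorithm at $\beta=(1+\ep)\theta$ has speed of order $\vopt^{1+\ep}$.
\end{theorem}

We do not identify the constant factors, and we do not determine $\vmet$ when (XR) fails.

\subsection{Related works}

The closest works are \cite{Ald98} and \cite{MZ}. To our knowledge, the only rigorous bounds previously available near criticality were $0<\vmet\le\vopt$, the first of which is due to \cite{MZ}.

Much more is known about $\vopt$. Aldous \cite{Ald92} expressed the greedy speed through a distributional fixed point; see also \cite[Section 4.3]{AB}. Stacey \cite{Sta} showed that no search does significantly better. The greedy speed is comparable to the survival probability of the branching random walk killed below zero. That probability was found up to constants for the $\pm1$ model in \cite[Theorem 6]{Ald98}, and on the logarithmic scale for general laws by Gantert, Hu and Shi \cite{GHS}, with a refinement by B\'erard and Gou\'er\'e \cite{BG}. Pemantle \cite{Pem} related it to the cost of finding nearly optimal paths. For related algorithmic questions in the continuous random energy model, see \cite{ABM,LW}.

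The Metropolis chain is a random walk in a random environment on a tree. For such walks, $\delta=0$ is the boundary between recurrence and transience when $\beta>\theta$ \cite{LP}. Hu and Shi \cite{HS} proved that the walk moves logarithmically slowly on this boundary, and A\"id\'ekon \cite{Aid} studied positivity of the speed in the transient phase. Theorem~\ref{th:penalty}(1) describes how the speed of our chain vanishes at the transition. For the $\lambda$-biased walk on a Galton--Watson tree, by contrast, it vanishes linearly \cite{BHOZ}.

Several of our tools have a history. Complex roots of $\Lambda$ and sine-shaped profiles come from Brunet, Derrida and Simon \cite{BD,DS}, and were used rigorously in \cite{BG}. Treating the nonlinear part of a fixed point equation as a source term follows \cite{DL,Gol}. Regeneration and stationary measures along the escape ray come from Lyons, Pemantle and Peres \cite{LPP95,LPP96}. The inequality \eqref{eq:tur} below is a simple form of the thermodynamic uncertainty relation; compare \cite{HV}.

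\subsection{Overview of the proof and plan of the paper}

The picture behind the results is as follows. About once every $L^3$ levels, the chain must cross a valley of depth $L$. Exploring the valley exhaustively costs $e^{\theta L}$ queries, whereas crossing it thermally costs $e^{\beta L}$ steps. One would therefore like to take $\beta$ close to $\theta$. However, the mean gain in $S$ per crossing is of order $\beta-2\theta$, which forces $\beta>2\theta$. A depth penalty of order $L^{-3}$ adds a constant to this gain and changes $L$ only by a constant.

Accordingly, we write $v_\beta=\ell_\beta s_\beta$, where the \emph{slope} $s_\beta$ is the gain per level, and estimate the two factors separately. Section~\ref{sec:profile} contains the main analytic estimate. Section~\ref{sec:ray} relates $\ell_\beta$ and $s_\beta$ to the effective conductances ahead of and behind the walk. In Section~\ref{sec:cond} we apply the analytic estimate to both and obtain $\ell_\beta$. In Section~\ref{sec:slope} we represent $(\beta-\beta_0)s_\beta$ as the entropy production of an auxiliary stationary process, and estimate it from both sides. Section~\ref{sec:cold} rules out very low temperatures and completes the proofs.

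\section{Profiles in the critical strip}\label{sec:profile}

In this section we determine the shape of functions that nearly solve $F(x)=b\,\E F(x+X)$ on a long interval. We first record two consequences of the assumptions.

After tilting by $e^{\theta X}$, the variable $X$ is centered, bounded by $g$, and has variance at least $1/g$. Its positive and negative parts then have mean at least $1/(2g^2)$. With $x_0=1/(4g^2)$, it follows that
\begin{equation}\label{eq:nondeg}
\P(X\ge x_0)\ge c,\qquad \P(X\le-x_0)\ge c.
\end{equation}
Next, almost surely,
\begin{equation}\label{eq:goodray}
\text{below every vertex there is a ray along which $S$ grows at least linearly.}
\end{equation}
Indeed, (XM) and Cram\'er's theorem give $k$ with $b^k\P(X_1+\dots+X_k\ge1)>1$, for independent copies $X_i$ of $X$. An embedded Galton--Watson process then produces such a ray with positive probability. The probability $q$ that there is none satisfies $q=q^b$, so $q=0$.

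Fix $A,a>0$. A bounded nondecreasing function $F:\R\to[0,\infty)$ with $F(0)>0$ is \emph{admissible} if
\begin{gather}
F(x+g)\le AF(x)\ \text{ for }x\ge0,\qquad F(x)\le Ae^{(\theta+a)x}F(0)\ \text{ for }x\le0,\label{eq:adm}\\
\Delta(x):=b\,\E F(x+X)-F(x)\ge0\quad\text{for all }x\in\R.\notag
\end{gather}
For $x\in[0,L]$, write $\br x=1+\min(x,L-x)$.

\begin{proposition}\label{prop:profile}
Fix $A,a>0$. The following holds for small $\delta$ and every admissible $F$.
\begin{enumerate}
\item Suppose that for some $M\ge0$ we have $\sup F\le AF(M)$ and
\[
\Delta(x)\le Ae^{-a\min(x,M-x)}F(x),\qquad 0\le x\le M.
\]
Then $|M-L|\le K$, and $F(x)\asymp F(0)e^{\theta x}\br x$ on $[0,L]$.
\item Suppose that $\sup F=1$ and $\Delta(x)\le A(e^{-ax}+F(x))F(x)$ for $x\ge0$. Then $F(x)\asymp e^{-\theta(L-x)}\br x$ on $[0,L]$.
\end{enumerate}
\end{proposition}

For complex $\zeta$ with $|\zeta-\theta|\le2\pi/L$, Taylor expansion gives
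\[
b\,\E e^{\zeta X}-1=\delta+\tfrac12\Lambda''(\theta)(\zeta-\theta)^2+O(\delta^{3/2}).
\]
Apply Rouch\'e's theorem on a circle of radius $K\delta$ about $\theta+i\pi/L$. It yields real numbers $\vartheta,\omega$ with
\begin{equation}\label{eq:root}
b\,\E e^{(\vartheta\pm i\omega)X}=1,\qquad \vartheta=\theta+O(\delta),\qquad \pi/\omega=L+O(1).
\end{equation}
Set
\[
U(x)=e^{-\vartheta x}F(x),\qquad f(x)=e^{-\vartheta x}\Delta(x),\qquad \psi(y)=\frac{\sin\omega y}{\omega},\qquad \psi_+(y)=\psi(y)\Ind_{y\ge0}.
\]
The functions $U$ and $f$ decay exponentially at $\pm\infty$. More precisely, since $\Delta(x)\le bF(x+g)$,
\begin{equation}\label{eq:tails}
f(x)\le KU(0)e^{ax/2}\quad(x\le0),\qquad f(x)\le be^{-\vartheta x}\sup F\quad(x\in\R).
\end{equation}

\begin{lemma}\label{lem:green}
If $F$ is admissible and $\delta$ is small, then $\int e^{i\omega x}f(x)\,\dd x=0$, and for $t\ge0$,
\begin{equation}\label{eq:green}
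U(t)\asymp\int_{-\infty}^t\psi(t-x)f(x)\,\dd x=\int_t^\infty\psi(x-t)f(x)\,\dd x.
\end{equation}
\end{lemma}

\begin{proof}
We have $f(x)=b\,\E[e^{\vartheta X}U(x+X)]-U(x)$. Hence, for bounded measurable $\chi$,
\[
\int\chi(x)f(x)\,\dd x=\int U(x)\big(b\,\E[e^{\vartheta X}\chi(x-X)]-\chi(x)\big)\,\dd x.
\]
By \eqref{eq:root}, this vanishes for $\chi(x)=e^{\pm i\omega x}$. That proves the first claim and the equality in \eqref{eq:green}.

For $\chi(x)=\psi_+(t-x)$ the right side is $\int U(x)k(t-x)\,\dd x$. Since $b\,\E[e^{\vartheta X}\psi(y+X)]=\psi(y)$, the kernel is
\[
k(y)=\begin{cases}
b\,\E[e^{\vartheta X}\psi(y+X);\,y+X\ge0],&y<0,\\
-b\,\E[e^{\vartheta X}\psi(y+X);\,y+X<0],&y\ge0.
\end{cases}
\]
On both events $|y+X|\le g$, so $\psi(y+X)\asymp y+X$. Thus $0\le k\le K\Ind_{[-g,g]}$, and $k\ge c$ on $[-x_0/2,0)$ by \eqref{eq:nondeg}. Monotonicity of $F$ and \eqref{eq:adm} give $U\le KU(t)$ on $[t-g,t+g]$ and $U\ge cU(t)$ on $[t,t+g]$. The lemma follows.
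\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
\emph{First part.} Since $|\psi(y)|\le|y|$, \eqref{eq:tails} and \eqref{eq:green} give, for $t\in[0,M]$,
\[
U(t)\le K(1+t)U(0)+K\int_0^t(t-x)e^{-a\min(x,M-x)}U(x)\,\dd x.
\]
Here $(t-x)(1+x)/(1+t)\le1+\min(x,M-x)$. Gronwall's lemma applied to $U(t)/(1+t)$ therefore shows that $U(t)\le K(1+t)U(0)$. The second integral in \eqref{eq:green} gives $U(t)\le K(1+M-t)U(M)$ in the same way. Consequently
\begin{equation}\label{eq:local}
f(x)\le KU(0)e^{-c|x|}\quad(x\le M/2),\qquad f(x)\le KU(M)e^{-c|x-M|}\quad(x\ge M/2).
\end{equation}

Let $f_0$ and $f_1$ be the integrals of $f$ over these two half-lines. By \eqref{eq:green}, Cauchy--Schwarz and \eqref{eq:local},
\[
U(0)\le K\int_{-\infty}^0|x|f(x)\,\dd x\le K\sqrt{f_0U(0)}.
\]
Hence $f_0\asymp U(0)$, and likewise $f_1\asymp U(M)$. The identity $\int e^{i\omega x}f(x)\,\dd x=0$ and \eqref{eq:local} now give
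\[
|f_0+e^{i\omega M}f_1|\le K\omega(f_0+f_1).
\]
For small $\delta$, this forces $f_0\asymp f_1$ and $M=j\pi/\omega+O(1)$ for an odd integer $j\ge1$.

The function $\psi_+$ is $1$-Lipschitz. Using \eqref{eq:local} and $U(M)\asymp U(0)$, we get for $t\in[0,M]$
\[
U(t)\asymp\int\psi_+(t-x)f(x)\,\dd x=f_0\psi(t)+O(U(0)).
\]
If $j\ge3$, the right side is negative at $t=3\pi/(2\omega)$, which is impossible. So $j=1$ and $M=L+O(1)$. The same display gives $U(t)\asymp U(0)\br t$ on $[K,L-K]$ for $K$ large. The estimate extends to $[0,L]$ by monotonicity of $F$, \eqref{eq:adm} and $U(M)\asymp U(0)$. Finally, $e^{\vartheta t}\asymp e^{\theta t}$ on $[0,L]$.

\emph{Second part.} For $\ep\in(0,1/2)$, let $M=\inf\{x\ge0:F(x)\ge\ep\}$ and $x_1=a^{-1}\log(1/\ep)$. Then $F(M)\ge\ep/A$, and $f\le2A\ep U$ on $[x_1,M)$. Suppose that $x_1<M$, and put
\[
N=\sup_{x_1\le t\le M}U(t)e^{-\vartheta(M-t)/2}.
\]
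For $t\in[x_1,M]$, \eqref{eq:tails} and \eqref{eq:green} give
\[
U(t)\le K(1+M-t)e^{-\vartheta M}+K\ep N\int_t^M(x-t)e^{\vartheta(M-x)/2}\,\dd x.
\]
So $N\le Ke^{-\vartheta M}+K\ep N$, with $K$ independent of $\ep$. Fix $\ep$ such that $K\ep\le1/2$. We obtain $F(t)\le Ke^{-\vartheta(M-t)/2}$ on $[x_1,M]$, and then on $[0,M]$ by monotonicity. If $M\le x_1$, this bound is trivial.

The first part now applies, with a larger $A$ and a smaller $a$. Since $F(L)\asymp F(M)\asymp1$, it gives the claim.
\end{proof}

Our first application is the benchmark \eqref{eq:opt}. For a vertex $v$, let
\[
Y(v)=\sup\inf_{i\ge0}\big(S(v_i)-S(v)\big),
\]
where the supremum is over descending rays $v=v_0,v_1,\dots$. Let $Y$ have the law of $Y(v)$ for $v\ne\rho$ and be independent of $X$. The formula for the greedy speed below is due to Aldous \cite{Ald92}.

\begin{proposition}\label{prop:greedy}
Greedy search attains $\vopt=\E[(X+Y)^+]$. For small $\delta$, we have $\P(Y\ge-x)\asymp e^{-\theta(L-x)}\br x$ on $[0,L]$, and \eqref{eq:opt} holds.
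\end{proposition}

\begin{proof}
The function $F(x)=\P(Y\ge-x)$ vanishes for $x<0$ and tends to $1$ by \eqref{eq:goodray}. For $x\ge0$,
\[
F(x)=1-\big(1-\E F(x+X)\big)^b.
\]
By \eqref{eq:nondeg}, $F(x)\ge cF(x+x_0)$ for $x\ge0$. It follows that $F$ is admissible and that $\Delta\le KF^2$ on $[0,\infty)$. Proposition~\ref{prop:profile}(2) gives the estimate on $F$. Since $cF(0)\le\E[(X+Y)^+]\le gF(g)$, this expectation is of order $e^{-\theta L}$. Also, $Y$ is integrable, because $1-F(x+g)\le(1-F(x))^b$.

Now consider any search. Let $\Phi_t$ be the maximum of $S+Y$ over the vertices reached in $t$ steps. Suppose that step $t$ queries the edge from $u$ to $w$, with weight $X_t$. Nothing on or below this edge has been seen, so $(X_t,Y(w))$ has the law of $(X,Y)$. As $Y(u)\ge\min(0,X_t+Y(w))$,
\[
\Phi_t-\Phi_{t-1}=\big(S(u)+X_t+Y(w)-\Phi_{t-1}\big)^+\le(X_t+Y(w))^+.
\]
Every ray from a reached vertex contains a reached vertex with an unqueried edge. For greedy search this implies $\Phi_{t-1}\le S(u)$, so that equality holds.

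Finally, $S_t^*-\Phi_t$ lies between $0$ and the maximum of $|Y|$ over the reached vertices. Apart from the root, this is a maximum of $t$ identically distributed integrable variables, so its mean is $o(t)$.
\end{proof}

\section{Regeneration and the escape ray}\label{sec:ray}

In this section $\beta>0$ is arbitrary. We use standard facts about electrical networks \cite[Chapter 2]{LyP}. Write $h_x=h(e^{\beta x})$. Then $h_x=e^{\beta x}h_{-x}$, and $h(1)e^{-\beta g}\le h_x\le1$ for $|x|\le g$. The Metropolis chain is the random walk with symmetric conductances
\[
\mathfrak c(u,w)=e^{\beta S(u)}h_{S(w)-S(u)}\le\min(e^{\beta S(u)},e^{\beta S(w)}),
\]
with loops that bring the total weight at $u$ to $de^{\beta S(u)}$.

For $v\ne\rho$, let $e^{\beta S(v)}C(v)$ be the effective conductance from $v$ to infinity through its children. Let $e^{\beta S(v)}Z(v)$ be the effective conductance from $v$ to infinity through its parent. Put
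\[
\varphi_x(y)=\frac{h_xy}{h_{-x}+y}\le\min(1,e^{\beta x}y).
\]
By the series law, a child $w$ attached by an edge of weight $x$ contributes $\varphi_x(C(w))$ to $C(v)$. Thus $C(v)\le b$, and similarly $Z(v)\le1$.

From now on, $X,C,D$ denote independent variables, where $C$ has the law of $C(v)$ and $D$ is a sum of $b-1$ independent copies of $\varphi_X(C)$. Then
\begin{equation}\label{eq:rde}
C\overset{d}=\varphi_X(C)+D.
\end{equation}
Let $W(\lambda)=\E[1-e^{-\lambda C}]$, and let $N_k$ be the total time that the chain spends at level $k$.

\begin{proposition}\label{prop:ray}
The limits \eqref{eq:speeds} exist almost surely and are deterministic, with $\ell_\beta>0$. For every integer $j\ge1$,
\begin{equation}\label{eq:levels}
\frac1{\ell_\beta}\ge j\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\PP(N_k\ge j).
\end{equation}
Moreover, there is a finite measure $\nu$ on $[0,1]$ such that $r(y):=\int\frac y{y+z}\,\nu(\dd z)$ satisfies $\E r(C)=1$ and, for all continuous $G$ and all $j\ge1$,
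\begin{gather}
\int G\,\dd\nu=b\int\E\Big[\frac{h_X}{h_X+z+D}\,G\big(\varphi_{-X}(z+D)\big)\Big]\nu(\dd z),\label{eq:inv}\\
s_\beta:=\frac{v_\beta}{\ell_\beta}=b\int\E\Big[\frac{X\varphi_X(C)}{z+D+\varphi_X(C)}\Big]\nu(\dd z),\label{eq:slope}\\
j\int\E\Big[\frac C{C+z}\Big(1-\frac{C+z}d\Big)^{j-1}\Big]\nu(\dd z)\le\frac1{\ell_\beta}\le d\,\E\Big[\frac{r(C)}C\Big].\label{eq:time}
\end{gather}
\end{proposition}

We need a negative moment of $C$ first.

\begin{lemma}\label{lem:neg}
Almost surely $C>0$. With $c_\beta=h(1)e^{-\beta g}/d$, we have for every $\lambda>0$
\[
\E[1/C]\le\lambda\Big(1+\sum_{j\ge0}c_\beta^{-j-1}(1-W(\lambda))^{b^j}\Big)<\infty.
\]
\end{lemma}

\begin{proof}
A ray as in \eqref{eq:goodray} has finite resistance, so $C>0$. Since $\varphi_X(C)\ge c_\beta C$, equation \eqref{eq:rde} gives $1-W(\lambda/c_\beta)\le(1-W(\lambda))^b$. Iterate this and use $\E[1/C]=\int_0^\infty(1-W(t))\,\dd t$.
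\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ray}]
\emph{Step 1: regeneration.} The chain is transient by Lemma~\ref{lem:neg}. Let $\tau_n$ be the first step at which a vertex of level $n$ is proposed. Call $n$ a \emph{regeneration level} if this proposal is accepted and the chain never returns to level $n-1$.

The weight of the proposed edge and all weights below it are independent of the past. Hence, given the past, $n$ is a regeneration level with probability $\E\varphi_X(C)>0$. A failure is detected in finite time, after which we can try the next level not yet proposed. So regeneration levels exist almost surely.

If $n$ is a regeneration level, then a smaller level is one exactly when it has not failed before $\tau_n$. It follows, as in \cite[Section 3]{LPP96}, that there are infinitely many regeneration levels and that the increments of $(t,|V_t|,S(V_t))$ between the corresponding times $\tau_n$ are i.i.d. The level increments have finite mean, because each level regenerates with the same positive probability.

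At a regeneration level, $\tau_n=\sum_{k<n}N_k$. By the law of large numbers and monotonicity,
\begin{equation}\label{eq:Tbar}
\frac1n\sum_{k=1}^nN_k\longrightarrow\bar T\in(0,\infty]\quad\text{almost surely},
\end{equation}
where $\bar T$ is the mean time increment divided by the mean level increment.

\emph{Step 2: the measure $\nu$.} Let $(\xi_n)$, with $|\xi_n|=n$, be the ray along which the chain escapes. Let $T_v$ be the hitting time of $v$, and $N(v)$ the time spent at $v$. Each time the chain is at $v\neq\rho$, it leaves forever through a child with probability $C(v)/d$, and through the parent with probability $Z(v)/d$. Therefore
\begin{equation}\label{eq:exit}
P(\xi_{|v|}=v,\ N(v)\ge j)=P(T_v<\infty)\frac{C(v)}{C(v)+Z(v)}\Big(1-\frac{C(v)+Z(v)}d\Big)^{j-1}.
\end{equation}
The pair $(P(T_v<\infty),Z(v))$ is independent of the weights below $v$. For $n\ge1$, define
\[
\nu_n(\cdot)=\E\sum_{|v|=n}P(T_v<\infty)\Ind_{Z(v)\in\,\cdot}.
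\]
Summing \eqref{eq:exit} with $j=1$ gives $\int\E[C/(C+z)]\,\nu_n(\dd z)=1$. In particular the masses of the $\nu_n$ are bounded. Let $\nu$ be a weak subsequential limit of $n^{-1}\sum_{k=1}^n\nu_k$. Then $\E r(C)=1$.

Let $w$ be a child of $v$, attached by an edge of weight $X$, and let $D$ be the contribution of its siblings to $C(v)$. Then
\[
P(T_w<\infty)=P(T_v<\infty)\frac{h_X}{h_X+Z(v)+D},\qquad Z(w)=\varphi_{-X}(Z(v)+D).
\]
So \eqref{eq:inv} holds with $\nu_{n+1}$ on the left and $\nu_n$ on the right. Averaging over $n$ proves \eqref{eq:inv}. Here and below, the integrands are bounded and continuous in $z\in[0,1]$, by dominated convergence and Lemma~\ref{lem:neg}.

\emph{Step 3: the speeds.} We have $\EE N_k=d\int\E[1/(C+z)]\,\nu_k(\dd z)$. Fatou's lemma gives $\bar T\le d\,\E[r(C)/C]<\infty$. The time increments thus have finite mean. Since $|V_t|$ and $S(V_t)$ have bounded steps, the limits \eqref{eq:speeds} exist, and $\ell_\beta=1/\bar T$.

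Inequality \eqref{eq:levels} follows from \eqref{eq:Tbar}, the bound $N_k\ge j\Ind_{N_k\ge j}$ and the reverse Fatou lemma. Combined with $N_k\ge N(\xi_k)$ and \eqref{eq:exit}, it gives the lower bound in \eqref{eq:time}.

The last vertex visited at level $n$ is $\xi_n$. So $S(\xi_n)/n\to s_\beta$, almost surely and in $L^1$. With $v,w$ as above and $|v|=n$,
\[
P(\xi_{n+1}=w)=P(T_v<\infty)\frac{\varphi_X(C(w))}{Z(v)+D+\varphi_X(C(w))}.
\]
Hence $\EE[S(\xi_{n+1})-S(\xi_n)]$ is the right side of \eqref{eq:slope} with $\nu_n$ in place of $\nu$. Averaging over $n$ proves \eqref{eq:slope}.
\end{proof}

\section{Estimates on the conductances}\label{sec:cond}

In this section we fix $\eta,B>0$, take $\delta$ small, and let $\beta\in[\theta+\eta,B]$. Put
\[
m=e^{-\beta L}.
\]
This will be the typical order of $C$. Our goal is the following.

\begin{proposition}\label{prop:cond}
For $x\in[0,L]$ and $y=me^{\beta x}$,
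\begin{equation}\label{eq:profiles}
W(1/y)\asymp e^{-\theta x}\br x,\qquad r(y)\asymp L^{-3}e^{\theta x}\br x.
\end{equation}
Furthermore, $\ell_\beta\asymp L^3m$.
\end{proposition}

We use repeatedly that $W$ and $r$ are nondecreasing, that $W(\lambda)/\lambda$ and $r(y)/y$ are nonincreasing, and that $W(\lambda)\asymp\E\min(1,\lambda C)$.

\begin{lemma}\label{lem:W}
The first estimate in \eqref{eq:profiles} holds, and $\E[1/C]+\E[1/D]\le K/m$.
\end{lemma}

\begin{proof}
Let $W_1(\lambda)=\E[1-e^{-\lambda\varphi_X(C)}]$. By \eqref{eq:rde}, $W=1-(1-W_1)^b$, so
\[
0\le bW_1-W\le b^2W^2.
\]
We have $0\le e^{\beta X}C-\varphi_X(C)\le KC^2$ and $\varphi_X(C)\ge cC$. Hence
\[
0\le\E W(e^{\beta X}\lambda)-W_1(\lambda)\le K\,\E[\lambda C^2e^{-c\lambda C}]\le KW(\lambda)/\lambda.
\]
For $F(x)=W(e^{\beta x})$, these bounds give $0\le\Delta(x)\le K(e^{-\beta x}+F(x))F(x)$. Also $W(\lambda)\le\lambda\E C\le K\lambda W(1)$. Since $\beta\ge\theta+\eta$, the function $F$ is admissible, and $\sup F=1$ because $C>0$. As $W(1/y)=F(L-x)$, Proposition~\ref{prop:profile}(2) gives the first claim.

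In particular $W(1/m)\ge c$, so Lemma~\ref{lem:neg} yields $\E[1/C]\le K/m$. Since $b\ge2$, the variable $D$ stochastically dominates $cC$, which gives the bound on $\E[1/D]$.
\end{proof}

\begin{lemma}\label{lem:r}
For $x\in[0,L]$, we have $r(me^{\beta x})\asymp r(m)e^{\theta x}\br x$.
\end{lemma}

\begin{proof}
Let $y>0$ and write $\varphi=\varphi_X(y)$. For $t\ge0$,
\[
\frac{h_X}{h_X+t}\cdot\frac y{y+\varphi_{-X}(t)}=\frac{\varphi}{\varphi+t}.
\]
So \eqref{eq:inv}, with $G(z)=y/(y+z)$, becomes
\begin{equation}\label{eq:req}
r(y)=b\,\E\Big[\frac\varphi{\varphi+D}\,r(\varphi+D)\Big].
\end{equation}
The two monotonicity properties of $r$ give
\[
r(e^{\beta X}y)\ \ge\ \frac\varphi{\varphi+D}\,r(\varphi+D)\ \ge\ \frac\varphi{\varphi+D}\cdot\frac\varphi{e^{\beta X}y}\,r(e^{\beta X}y).
\]
Set $F(x)=r(me^{\beta x})$. The left inequality shows that $\Delta\ge0$. For $x\in[0,L]$ and $y=me^{\beta x}$, we have $\varphi\ge cy$, and $D$ is stochastically smaller than $C$. The right inequality and Lemma~\ref{lem:W} then give
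\[
\frac{\Delta(x)}{F(x)}\le K\Big(\E\Big[\frac D{\varphi+D}\Big]+y\Big)\le K\big(W(1/y)+y\big)\le Ke^{-c\min(x,L-x)}.
\]

For every $t>0$,
\begin{equation}\label{eq:rt}
r(t)/t\le r(m)(1/t+1/m).
\end{equation}
Thus \eqref{eq:req} and Lemma~\ref{lem:W} imply $r(y)\le Ky\,\E[r(D)/D]\le Kr(m)y/m$ for all $y>0$. So $F$ is admissible. Finally, $\sup r=\nu([0,1])\le2r(1)$. Apply Proposition~\ref{prop:profile}(1) with $M=L$.
\end{proof}

The next lemma turns these bounds on transforms into lower bounds on the measures themselves.

\begin{lemma}\label{lem:taub}
There is a constant $R\ge1$ such that $\nu([0,Rm])\ge r(m)/2$ and
\[
\P(y/R<C\le Ry)\ge W(1/y)/2,\qquad Rm\le y\le1/R.
\]
\end{lemma}

\begin{proof}
In this proof $K$ does not depend on $R$. We have $c\le\theta/\beta\le1-c$ and $\br{x'}\le(1+|x-x'|)\br x$. Splitting according to the size of $C$,
\[
W(1/y)\le\frac KR\,W(R/y)+\P(y/R<C\le Ry)+KW(1/(Ry)).
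\]
By Lemma~\ref{lem:W}, the first and last terms sum to at most
\[
K(1+\log R)\big(R^{\theta/\beta-1}+R^{-\theta/\beta}\big)W(1/y).
\]
Similarly, by Lemma~\ref{lem:r},
\[
r(m)\le\nu([0,Rm])+\frac2R\,r(Rm)\le\nu([0,Rm])+K(1+\log R)R^{\theta/\beta-1}r(m).
\]
Both claims follow by taking $R$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cond}]
We find $r(m)$ from the normalization $\E r(C)=1$. Put $y_k=me^{\beta k}$ for integers $0\le k\le L$. By Lemmas~\ref{lem:W} and~\ref{lem:r}, $r(y_k)W(1/y_k)\asymp r(m)\br k^2$. Since $C\le b$ and $\P(C\ge y)\le KW(1/y)$,
\[
1\le r(m)+K\sum_kr(y_k)\P(C\ge y_k)\le Kr(m)L^3.
\]
The intervals $(y_k/R,Ry_k]$ cover each point at most $K$ times. So Lemma~\ref{lem:taub} gives
\[
1\ge c\sum_{L/4\le k\le3L/4}r(y_k)W(1/y_k)\ge c\,r(m)L^3.
\]
Hence $r(m)\asymp L^{-3}$, and \eqref{eq:profiles} is proved.

By \eqref{eq:time}, \eqref{eq:rt} and Lemma~\ref{lem:W}, we have $1/\ell_\beta\le Kr(m)/m$. For the converse, take $j=\lceil1/m\rceil$ in \eqref{eq:time} and restrict to $z\le Rm$ and $m<C\le R^2m$. The integrand is at least $c$ there. Lemma~\ref{lem:taub} with $y=Rm$ then gives $1/\ell_\beta\ge c\,r(m)/m$.
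\end{proof}

\section{The slope}\label{sec:slope}

In this section we estimate the second factor of $v_\beta=\ell_\beta s_\beta$.

\begin{proposition}\label{prop:slope}
Fix $\eta,B>0$. For small $\delta$ and $\beta\in[\theta+\eta,B]$, we have $|s_\beta|\le KL^{-3}$. If \textup{(XR)} holds, then in the same range
\[
s_\beta\asymp(\beta-\beta_0)L^{-3},
\]
and $(\beta-\beta_0)s_\beta\ge0$ for all $\beta>0$.
\end{proposition}

We rewrite \eqref{eq:slope} in Laplace variables, where the effect of reversing the ray is explicit. For $\lambda,\lambda'\ge0$, let
\[
H_x(\lambda,\lambda')=h_x\,e^{-h_x\lambda-h_{-x}\lambda'}\sum_{k\ge0}\frac{(h_xh_{-x}\lambda\lambda')^k}{(k!)^2}.
\]
Up to scaling, this is the squared Bessel kernel of the Ray--Knight theorem, and one may think of $\lambda,\lambda'$ as local times at consecutive vertices of the ray. We only need the symmetry
\begin{equation}\label{eq:Hsym}
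H_x(\lambda,\lambda')=e^{\beta x}H_{-x}(\lambda',\lambda)
\end{equation}
and the following identities for $y\ge0$, which are obtained by integrating term by term:
\begin{align}
\int_0^\infty H_x(\lambda,\lambda')e^{-y\lambda'}\,\dd\lambda'&=\frac{h_x}{h_{-x}+y}\,e^{-\lambda\varphi_x(y)},\label{eq:H1}\\
\int_0^\infty H_x(\lambda,\lambda')e^{-y\lambda}\,\dd\lambda&=\frac{h_x}{h_x+y}\,e^{-\lambda'\varphi_{-x}(y)}.\label{eq:H2}
\end{align}
Let $\hat\nu(\lambda)=\int e^{-\lambda z}\nu(\dd z)$ and $\hat D(\lambda)=\E e^{-\lambda D}$, and note that $W'(\lambda)=\E[Ce^{-\lambda C}]$. Define
\[
\Gamma(\dd x,\dd\lambda,\dd\lambda')=b\,\hat\nu(\lambda)\hat D(\lambda)\,H_x(\lambda,\lambda')\,W'(\lambda')\,\P(X\in\dd x)\,\dd\lambda\,\dd\lambda'.
\]

\begin{lemma}\label{lem:Gamma}
For every $\beta>0$, $\Gamma$ is a probability measure and $E_\Gamma[x]=s_\beta$. Under $\Gamma$, the variables $\lambda$ and $\lambda'$ have the same law, which has finite mean.
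\end{lemma}

\begin{proof}
By \eqref{eq:H1},
\[
\int H_x(\lambda,\lambda')W'(\lambda')\,\dd\lambda'=\E\big[\varphi_x(C)e^{-\lambda\varphi_x(C)}\big].
\]
The $b$ summands in \eqref{eq:rde} are exchangeable, so $b\hat D(\lambda)\E[\varphi_X(C)e^{-\lambda\varphi_X(C)}]=W'(\lambda)$. Thus $\lambda$ has density $\hat\nu W'$. By \eqref{eq:H2} with $y=z+D$ and \eqref{eq:inv} with $G(z)=e^{-\lambda'z}$, the variable $\lambda'$ has the same density. Its integral is $\E r(C)=1$, and its mean is at most $\nu([0,1])\E[1/C]<\infty$. Finally, multiply the last display by $bx\hat\nu(\lambda)\hat D(\lambda)$ and integrate in $\lambda$ and $x$. The result is \eqref{eq:slope}.
\end{proof}

It follows that $s_\beta=E_\Gamma J$, where
\[
J=x-\frac1\beta\log\frac{1+\lambda'}{1+\lambda}.
\]
The advantage of $J$ over $x$ is that it is small unless $\lambda$ is of order one, which is rare.

\begin{lemma}\label{lem:J}
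For small $\delta$ and $\beta\in[\theta+\eta,B]$, we have $E_\Gamma[|J|+J^2]\le KL^{-3}$.
\end{lemma}

\begin{proof}
Fix $x$ and $\lambda$. By \eqref{eq:H1}, $e^{-\beta x}H_x(\lambda,\cdot)$ is the density of
\[
\lambda'=\big|\sqrt{e^{\beta x}\lambda}+\mathcal N/\sqrt{h_{-x}}\big|^2,
\]
where $\mathcal N$ is a standard complex Gaussian variable with $E|\mathcal N|^2=1$. The numbers $\sqrt{1+\lambda'}$ and $\sqrt{1+e^{\beta x}\lambda}$ are at least $1$ and differ by at most $K|\mathcal N|$. Also,
\[
\Big|\beta x-\log\frac{1+e^{\beta x}\lambda}{1+\lambda}\Big|\le\frac K{1+\lambda}.
\]
Consequently
\[
\frac{1+\lambda}{1+\lambda'}\le K(1+|\mathcal N|)^2,\qquad |J|\le\frac{K(1+|\mathcal N|)^2}{\sqrt{1+\lambda}}.
\]
Using $C\le b$, the inequality $te^{-t}\le1-e^{-t}$ and the monotonicity properties of $W$, we get
\[
W'(\lambda')\le e^b\,\frac{W(1+\lambda')}{1+\lambda'}\le K(1+|\mathcal N|)^2\,\frac{W(1+\lambda)}{1+\lambda}.
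\]
Moreover, $\hat D\le1$ and $\hat\nu(\lambda)\le e\,\hat\nu(1+\lambda)\le e\,r(1/(1+\lambda))$. Averaging over $\mathcal N$ and setting $t=1+\lambda$ gives
\[
E_\Gamma[|J|+J^2]\le K\int_1^\infty r(1/t)W(t)\,t^{-3/2}\,\dd t.
\]
By \eqref{eq:profiles}, $r(1/t)W(t)\le KL^{-3}(1+\log t)^2$ for $1\le t\le1/m$. For $t>1/m$, the product is at most $r(m)\le KL^{-3}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slope}]
The first claim follows from $s_\beta=E_\Gamma J$ and Lemma~\ref{lem:J}. Assume (XR) from now on, and put $\alpha=\beta-\beta_0$.

\emph{Step 1: entropy production.} In this step $\beta>0$ is arbitrary. Let $\iota(x,\lambda,\lambda')=(-x,\lambda',\lambda)$, and set
\[
\Sigma=\alpha x+\chi(\lambda')-\chi(\lambda),\qquad\text{where }\chi=\log\frac{W'}{\hat\nu\hat D}.
\]
By (XR) and \eqref{eq:Hsym}, the image of $\Gamma$ under $\iota$ is $e^{-\Sigma}\Gamma$. The functions $W'$, $\hat\nu$ and $\hat D$ are Laplace transforms of nonzero finite measures on $[0,b]$, so $|\chi|$ grows at most linearly. Lemma~\ref{lem:Gamma} shows that $\Sigma$ is integrable, with $E_\Gamma\Sigma=\alpha s_\beta$.

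Let $\Phi$ be integrable with $\Phi\circ\iota=-\Phi$. Since $\Sigma\circ\iota=-\Sigma$, the change of variables $\iota$ gives
\[
E_\Gamma\Big[\frac{\Phi}{1+e^{\Sigma}}\Big]=E_\Gamma\Big[\frac{-\Phi\,e^{-\Sigma}}{1+e^{-\Sigma}}\Big]=-E_\Gamma\Big[\frac{\Phi}{1+e^{\Sigma}}\Big].
\]
This expectation therefore vanishes, which means that
\begin{equation}\label{eq:tanh}
E_\Gamma\Phi=E_\Gamma[\Phi\tanh(\Sigma/2)].
\end{equation}
Taking $\Phi=\Sigma$, we obtain
\begin{equation}\label{eq:entropy}
\alpha s_\beta=E_\Gamma[\Sigma\tanh(\Sigma/2)]\ge2E_\Gamma[\tanh^2(\Sigma/2)]\ge0.
\end{equation}

\emph{Step 2: upper bound.} Now let $\beta\in[\theta+\eta,B]$. Since $J\circ\iota=-J$, we may apply \eqref{eq:tanh} to $J$. Cauchy--Schwarz and \eqref{eq:entropy} give
\begin{equation}\label{eq:tur}
s_\beta^2\le\tfrac12\,\alpha s_\beta\,E_\Gamma[J^2].
\end{equation}
By Lemma~\ref{lem:J}, $|s_\beta|\le K|\alpha|L^{-3}$.

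\emph{Step 3: lower bound.} For $\lambda,\lambda'\in[0,1]$ we have $\hat\nu(\lambda)\ge r(1)/e$, $W'(\lambda')\ge e^{-b}W(1)$, $\hat D(\lambda)\ge e^{-b}$ and $H_x(\lambda,\lambda')\ge c$. By \eqref{eq:profiles}, $r(1)W(1)\asymp L^{-3}$. On this set, therefore,
\[
\Gamma\ge cL^{-3}\,\P(X\in\dd x)\,\dd\lambda\,\dd\lambda'.
\]
For each pair $(\lambda,\lambda')$, the bound $|\Sigma|\ge|\alpha|x_0$ holds either for all $x\ge x_0$ or for all $x\le-x_0$. Since $\alpha$ is bounded, \eqref{eq:nondeg} and \eqref{eq:entropy} yield $\alpha s_\beta\ge c\,\alpha^2L^{-3}$.
\end{proof}

\section{Low temperatures}\label{sec:cold}

The constants above depend on the upper bound $B$ for $\beta$. To optimize over all temperatures, we need one cruder estimate that is uniform as $\beta\to\infty$. In its proof, no constant depends on $\beta$ or $B$.

\begin{proposition}\label{prop:cold}
There is a constant $B$ such that, for small $\delta$, we have $\ell_\beta\le e^{-3\theta L}$ for all $\beta\ge B$.
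\end{proposition}

\begin{lemma}\label{lem:cut}
For small $\delta$ and all $\beta>0$, we have $\P(C\le e^{\theta L/2-\beta L/4})\ge1/2$.
\end{lemma}

\begin{proof}
Consider the subtree of a vertex $v\ne\rho$, with $S$ normalized by $S(v)=0$. Freeze each line of descent when it first leaves $[-L/4,L/4]$, and let $\mathcal L$ be the set of frozen vertices.

By \eqref{eq:root}, the sum of $e^{\vartheta S}\cos(\omega S)$ over the frozen and active vertices after $n$ generations is a martingale of mean $1$. Each cosine is at least $1/2$. Hence $\E\sum_{u\in\mathcal L}e^{\vartheta S(u)}\le2$. It follows that
\[
\P(\exists u\in\mathcal L:S(u)>0)\le2e^{-\vartheta L/4},\qquad \E|\mathcal L|\le Ke^{\theta L/4}.
\]
Also, $\P(Y\ge-L/4)\to0$ as $\delta\to0$, by Proposition~\ref{prop:greedy}. So with probability at least $1/2$, the set $\mathcal L$ meets every ray, has at most $e^{\theta L/2}$ elements, and satisfies $S<-L/4$. The edges leading into $\mathcal L$ then form a cutset, and each has conductance at most $e^{-\beta L/4}$.
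\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cold}]
We construct a trap at a given level. Let $\beta\ge8g$, $n\ge1$ and $k=\lceil L\rceil$. Let $u_0$ be the first vertex visited at level $n$, and let $u_i$ be the first child of $u_{i-1}$ for $1\le i\le k$. The weights below $u_0$ are independent of the trajectory up to its arrival at $u_0$.

Consider the event that all $k$ edges of this path have weight at least $x_0$, and that $C(w)\le e^{\theta L/2-\beta L/4}$ for each child $w$ of $u_1,\dots,u_k$ off the path. There are at most $bk$ such children. By \eqref{eq:nondeg} and Lemma~\ref{lem:cut}, the event has probability at least $e^{-KL}$.

On this event, the chain goes straight from $u_0$ to $u_k$ with probability at least $(h(1)/d)^k$. Short-circuit $u_1,\dots,u_k$ together with their children, and connect $u_0$ directly to infinity. Rayleigh's monotonicity principle gives, for small $\delta$,
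\[
C(u_k)+Z(u_k)\le e^{-\beta x_0k}+bk\,e^{\beta g+\theta L/2-\beta L/4}\le2e^{-\beta x_0L/2}.
\]
Once at $u_k$, the chain therefore spends at least $j=\lceil e^{\beta x_0L/2}\rceil$ steps there with probability at least $1/3$.

We have shown that $\PP(N_{n+k}\ge j)\ge e^{-KL}$ for all $n\ge1$. By \eqref{eq:levels}, $\ell_\beta\le e^{KL-\beta x_0L/2}$. It remains to choose $B$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first part follows from $v_\beta=\ell_\beta s_\beta$ and Propositions~\ref{prop:cond} and~\ref{prop:slope}.

For the second part, take $\eta=1/g$, so that $\beta_0=2\theta\ge\theta+\eta$. Take $B\ge2g+1$ as in Proposition~\ref{prop:cold}. If $\beta<\beta_0$, then $v_\beta\le0$ by Proposition~\ref{prop:slope}. If $\beta\ge B$, then $v_\beta\le g\ell_\beta\le ge^{-3\theta L}$. In the remaining range, write $\beta=\beta_0+t/L$. The first part gives
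\[
v_\beta\asymp te^{-t}\,\frac{e^{-2\theta L}}L.
\]
The factor $te^{-t}$ is maximal at $t=1$, and it is comparable to its maximum only when $t\asymp1$. This proves the order of $\vmet$ and the location of the nearly optimal $\beta$. The expression in terms of $\vopt$ follows from \eqref{eq:opt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:penalty}]
The first part follows from Propositions~\ref{prop:cond} and~\ref{prop:slope}.

The penalized algorithm is the Metropolis algorithm for the weights $X-\kappa$. We mark their parameters with a tilde, so $\tilde\Lambda(t)=\Lambda(t)-\kappa t$. Let $\kappa=AL^{-3}$ with $A$ fixed. Taylor expansion gives
\[
\tilde\theta=\theta+O(\kappa),\qquad\tilde\delta=\delta+O(\kappa),\qquad\tilde\Lambda''(\tilde\theta)=\Lambda''(\theta)+O(\kappa).
\]
Since $\delta\asymp L^{-2}$, we get $\tilde L=L+O(A)$. For small $\delta$, the new weights satisfy (XM), and (XB) with $2g$ in place of $g$. Also $\beta\in[\tilde\theta+\eta/2,B]$.

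Proposition~\ref{prop:slope} then gives $|\tilde s_\beta|\le K_1\tilde L^{-3}\le2K_1L^{-3}$, where $K_1$ does not depend on $A$. Choose $A=3K_1$, so that $\tilde s_\beta+\kappa\asymp L^{-3}$. By Proposition~\ref{prop:cond},
\[
v_{\beta,\kappa}=\tilde\ell_\beta\,(\tilde s_\beta+\kappa)\asymp\tilde L^3e^{-\beta\tilde L}L^{-3}\asymp e^{-\beta L}.
\]
The last assertion follows from \eqref{eq:opt}, with $\eta=\ep/g$ and $B=(1+\ep)g$.
\end{proof}

\end{document}
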